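\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Ballistic energy transport in a one-dimensional disordered nonlinear stub lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study wave packet spreading in the stub lattice with disorder strength $W$ and nonlinear frequency shift $\delta$. Simulations divide the $(W,\delta)$ plane into three regimes, the fastest of which, strong chaos, has second moment $m_2\propto t^{1/2}$. We prove that the strong chaos region also supports a ballistic regime. For weak disorder and $W^{4/3}\ll\delta\ll1$ (up to a logarithm), an open set of packets has $m_2\propto t^2$, a nearly constant participation number, and a finite-time Lyapunov exponent $O(\ln t/t)$, for exponentially long times. For suitable $\delta$ and every disorder realization, these packets cover $\exp[cW^{-1/2}/\ln(1/W)]$ cells, whereas the linear localization volume is of order $W^{-2}$. The same holds for the disordered discrete nonlinear Schr\"odinger equation. We also show that, at every disorder strength, some wide packets expand at a fixed speed for a time proportional to their width. Thus $W$ and $\delta$ alone do not determine the spreading law on these time scales.
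\end{abstract}

\section{Introduction}

Flat bands (FBs) arise when destructive interference confines the eigenstates of a periodic lattice to a few sites. The stub lattice, with one FB between two dispersive bands, is among the simplest examples. It is a natural setting in which to ask whether nonlinearity can overcome Anderson localization in geometries other than the simple chain.

For the disordered discrete nonlinear Schr\"odinger equation (DDNLS), simulations give subdiffusive laws for the second moment: $m_2\propto t^{1/3}$ under weak chaos and $m_2\propto t^{1/2}$ under strong chaos \cite{FKS,LBKSF}. Cheong et al.~\cite{Cheong} found the same laws, and a self-trapping regime, in the stub lattice. They located the three regimes in the plane of disorder strength $W$ and nonlinear frequency shift $\delta$. Their simulations reached down to $W=1.16$, which left open the weakly disordered lattice with wide spectral gaps.

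Rigorous work has concentrated on upper bounds. Near the limit of uncoupled sites, localization persists for very long times \cite{WZ}, and $m_2$ stays bounded for superpolynomial times \cite{MSWZ}. In chains without linear coupling, the peak of a packet cannot decay as a power of time \cite{DGHH}. We know of no published proof of a spreading law that holds far beyond the localization length for the stub lattice or the DDNLS.

The closest earlier results concern solitons. Kivshar et al.~\cite{KGSV} predicted that heavy solitons resist localization. Garnier \cite{Garnier} studied the continuum equation by inverse scattering perturbation theory, on lengths of order $W^{-2}$, and found that they slow down only logarithmically. Lattice solitons in disorder were studied numerically in Ref.~\cite{SFS}. Bambusi and Maspero \cite{BM} proved that a soliton in a small, rapidly decaying potential in three dimensions keeps its energy for arbitrarily long polynomial times. On the ordered chain, Bernier and Faou \cite{BF} controlled moving solitons over distances polynomial in their width.

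Here we prove that slow solitons cross exponentially many localization lengths of the disordered lattice, and that a pair of them gives $m_2\propto t^2$. The potential neither decays nor varies slowly, and the radiation is itself localized, so the dispersive estimates used in Ref.~\cite{BM} are not available. We replace them by an adiabatic invariant of the radiation field.

Sect.~\ref{sec:model} presents the model and the main theorem, and Sect.~\ref{sec:tech} collects our tools. In Sect.~\ref{sec:results} we prove the theorem (Sect.~\ref{sec:ballistic}), locate the new regime in the parameter space (Sect.~\ref{sec:global}), and treat arbitrary disorder strengths (Sect.~\ref{sec:anyW}). Sect.~\ref{sec:summary} discusses the scope of the results.

\section{The stub lattice model}
\label{sec:model}

Each cell $n\in\mathbb Z$ contains three sites $A_n$, $B_n$, $C_n$. The bonds $A_nB_n$ and $B_nA_{n+1}$ form the backbone, and $A_nC_n$ is the stub. Writing $l'\sim l$ for neighboring sites, the equations of motion are
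\begin{equation}
i\dot\psi_l=\epsilon_l\psi_l+\beta|\psi_l|^2\psi_l-\sum_{l'\sim l}\psi_{l'},
\label{eq:model}
\end{equation}
where $\beta>0$ and the $\epsilon_l$ are independent and uniform in $[-W/2,W/2]$. Let $s_n$ be the sum of $|\psi_l|^2$ over cell $n$. The norm $S=\sum_ns_n$ is conserved. With $\xi_n=s_n/S$ and $\bar n=\sum_nn\xi_n$, the second moment, participation number and finite-time maximum Lyapunov exponent are
\[
m_2=\sum_n(n-\bar n)^2\xi_n,\qquad P=\Big(\sum_n\xi_n^2\Big)^{-1},\qquad
\Lambda(t)=\frac1t\ln\frac{\|\mathbf w(t)\|}{\|\mathbf w(0)\|}.
\]
Here $\mathbf w$ is any nonzero square summable solution of the variational equations.

\subsection{Energy spectrum}

The ordered linear lattice has a FB at $\omega=0$ and dispersive bands $\omega=\pm\sqrt{3+2\cos q}$. For $W<1$ both gaps keep a width of at least $1-W$. Near the top of the spectrum, $\omega\approx\sqrt5-q^2/(2\sqrt5)$. We look for solitons of width $1/h$ just above this edge, and set
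\[
\nu=\frac{h^2}{2\sqrt5},\qquad \delta=\frac{100}{21}\,\nu\approx1.06\,h^2,\qquad \tau=\nu t .
\]
Let $e_l=\sqrt5,\,2,\,1$ on the $A$, $B$, $C$ sites, so that $\sum_{l'\sim l}e_{l'}=\sqrt5\,e_l$. We substitute
\[
\psi_l(t)=\pm\sqrt{\frac{\delta}{10\beta}}\;e_l\,u_l^*(\tau)\,e^{-i(\sqrt5+\nu)t},
\]
with the plus sign on the $A$ sites and the minus sign on the others. Eq.~\eqref{eq:model} becomes exactly
\begin{equation}
iu'=G(u):=(\K+1-V)u-g|u|^2u,
\label{eq:scaled}
\end{equation}
\[
(\K u)_l=\frac1\nu\sum_{l'\sim l}\frac{e_{l'}}{e_l}(u_l-u_{l'}),\qquad V_l=\frac{\epsilon_l}{\nu},\qquad g_l=\frac{10}{21}e_l^2 .
\]
We assign the position $y=hn$ to $A_n$ and $C_n$, and $y=h(n+\frac12)$ to $B_n$.

\subsection{Localization volume and dynamical regimes}

According to the computations of Ref.~\cite{Cheong}, the localization volume is about $70/W^2$. The strong chaos regime is assigned there to
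\begin{equation}
\frac{W^2(W+2\sqrt5)}{70}<\delta<2\sqrt5,
\label{eq:strong}
\end{equation}
where $\delta$ is $\beta$ times the norm of an excited cell. Weak chaos lies below this region and self-trapping above it. Our main result describes a different behavior inside \eqref{eq:strong}. Its parameter $\kappa$ is a rescaled speed.

\begin{theorem}
\label{thm:main}
There is $c_1>0$, and for each $\sigma\in(0,\frac12)$ there is $c_0>0$, with the following property. Suppose that $0<\delta\le c_0$, that
\begin{equation}
c_0^{-1}e^{-c_0/\sqrt\delta}\le\kappa\le\frac{c_0}{\ln(1/\delta)},
\label{eq:kappa}
\end{equation}
and that one of the following holds:
\[
\text{\rm(D)}\quad c_0\kappa\ge(W/\delta)^{1/2},\qquad\qquad
\text{\rm(R)}\quad c_0\kappa\ge(W^{4/3}/\delta)^{3/10}.
\]
Then, for every disorder realization in case {\rm(D)} and with probability at least $1-e^{-1/\kappa}$ in case {\rm(R)}, there is a set of initial conditions whose solutions satisfy the following for $0<t\le e^{c_1/\kappa}/\delta$.
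\begin{enumerate}
\item[(i)] Up to factors in $[1-\sigma,1+\sigma]$,
\[
m_2(t)=\Big(\frac1{\kappa h}+\frac{\kappa h}{\sqrt5}\,t\Big)^2,\qquad P(t)=\frac6h,\qquad \max_n\beta s_n(t)=\delta .
\]
\item[(ii)] $t\Lambda(t)\le2\ln(1+t)+C\ln\dfrac1{\kappa h}$, where $C$ is an absolute constant.
\end{enumerate}
This set is open in the norm $\|(1+|n|)\psi\|_{\ell^2}$ and contains excitations supported on $|n|\le2/(\kappa h)$. In case {\rm(D)} its solutions also satisfy $P(t)\le40/h$ for all times.
\end{theorem}

\section{Analytical techniques and model considerations}
\label{sec:tech}

Until the end of Sect.~\ref{sec:ballistic}, $c$, $C$ and the constants in $O(\cdot)$ are absolute, and $o(1)$ tends to zero uniformly as $c_0\to0$. By the hypotheses, $W\le1$, and $h$, $\kappa$, $\kappa\ln(1/h)$ and $e^{-c/h}/\kappa^2$ are all $o(1)$.

We write $\Pi$ for any bound of the form $(\kappa h)^{-C}$, and call a quantity \emph{negligible} if it is at most $\Pi e^{-c/\kappa}$. Only finitely many such bounds occur, and their constants do not depend on $c_1\le\frac14$. We can therefore choose first $c_1$ and then $c_0$ so that
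\[
T:=e^{c_1/\kappa}\ge\Pi,\qquad\text{and every negligible quantity is smaller than }T^{-20}.
\]

\subsection{Comparison with the continuum}

We identify $u=u_1+iu_2$ with the pair $(u_1,u_2)$, and multiplication by $i$ with $J(u_1,u_2)=(-u_2,u_1)$. For analytic continuation we allow complex $u_1,u_2$ and read $|u|^2$ as $u_1^2+u_2^2$. In the bilinear pairing $(u,w)=\frac h{10}\sum_le_l^2\,u_l\cdot w_l$, the map $G$ is the gradient of
\[
F(u)=\tfrac12(u,(\K+1-V)u)-\tfrac14(g|u|^2,|u|^2).
\]
Both $F$ and $M(u)=(u,u)$ are conserved. Let $\|\cdot\|$ be the associated Hilbert norm, and let $\|u\|_{\pm1}=\|(\K+1)^{\pm1/2}u\|$. Note that $\|\K\|\le Ch^{-2}$.

Let $Iu$ be the piecewise linear interpolation of the backbone values of $u$, a device used for breathers in Ref.~\cite{BP}. Direct computation gives
\begin{equation}
(u,\K w)=\int(Iu)'\cdot(Iw)'\,dy+\frac1h\sum_n(u_{C_n}-u_{A_n})\cdot(w_{C_n}-w_{A_n}).
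\label{eq:form}
\end{equation}
In particular $\|u\|_\infty\le C\|u\|_1$, so the cubic term is bounded uniformly in $h$. Over one cell, $\sum e_l^2=10$ and $\sum e_l^2g_l=20$. Hence, for a bounded Lipschitz function $\Phi(y)$,
\begin{equation}
(\Phi u,w)=\int\Phi\,Iu\cdot Iw\,dy,\qquad (g\Phi u,w)=2\int\Phi\,Iu\cdot Iw\,dy,
\label{eq:quad}
\end{equation}
up to errors $O(h\|u\|_1\|w\|_1)$.

For $V=0$ the continuum limit is thus $iu'=-u_{yy}+u-2|u|^2u$, with soliton $Q=\operatorname{sech}y$. Put $\cL=\operatorname{diag}(\cL_+,\cL_-)$, where $\cL_+=-\partial_y^2+1-6Q^2$ and $\cL_-=-\partial_y^2+1-2Q^2$, and put
\[
t_1=(-Q',0),\quad t_2=(0,Q),\quad t_3=(0,yQ),\quad t_4=(\tfrac12(Q+yQ'),0).
\]
We use the following results of Weinstein \cite{Weinstein}. The kernels of $\cL_+$ and $\cL_-$ are spanned by $Q'$ and $Q$, respectively. Moreover, $\int w\cdot\cL w\ge c\|w\|_{H^1}^2$ for real $w$ orthogonal to all four vectors $Jt_i$. Consequently, for some constant $\Gamma$ and all real $w$,
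\begin{equation}
\int w\cdot\cL w+\Gamma\sum_i\Big(\int w\cdot Jt_i\Big)^2\ge c\|w\|_{H^1}^2 .
\label{eq:coercive}
\end{equation}
To form the \emph{lattice version} of such an expression at $x\in\mathbb R$, we replace $-\partial_y^2$, $2Q^2$, $6Q^2$ by $\K$, $gQ^2$, $3gQ^2$, replace integrals by pairings, and evaluate functions at $y_l-x$. By \eqref{eq:form} and \eqref{eq:quad}, the lattice version of \eqref{eq:coercive} holds for small $h$, with $\|w\|_1^2$ on the right.

Let $X_x^{\pm}$ be the spaces with norms $\|e^{b_0|y-\re x|}u\|_{\pm1}$.

\begin{lemma}
\label{lem:inverse}
For a small fixed $b_0>0$ and all small $h$, the lattice versions of
\[
(z,\mu)\mapsto\big(\cL_+z-\mu Q',\,(Q',z)\big),\qquad
(z,\mu)\mapsto\big(\cL_-z-\mu Q,\,(Q,z)\big),
\]
\[
(z,k)\mapsto\Big(\cL z-\sum_ik_iJt_i,\ (Jt_i,z)_{i=1,\dots,4}\Big)
\]
have uniformly bounded inverses as maps $X_x^+\times\mathbb C^d\to X_x^-\times\mathbb C^d$, with $d=1,1,4$.
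\end{lemma}

\begin{proof}
The continuum maps are injective by the results just quoted. First take $b_0=0$; by periodicity we may assume $0\le x\le h$. Suppose that $h\to0$ along a sequence of unit vectors whose images tend to zero. On a subsequence, the multipliers converge, and $Iz$ converges weakly in $H^1$ and locally uniformly. Testing against smooth functions of $y$ and using \eqref{eq:form} and \eqref{eq:quad}, we see that the limit lies in the continuum kernel, so it is zero. Testing against $z$ then gives $\|z\|_1\to0$, a contradiction. The maps are therefore uniformly bounded below. They are symmetric up to a sign, hence invertible. Finally, by \eqref{eq:form}, conjugation with the weight changes them by $O(b_0)$.
\end{proof}

\subsection{The effective disorder strength}

Let $V^{\rm c}$ equal $V$ on the cells $|n|\le e^{1/\kappa}$ and vanish elsewhere. Let $\eta$ be the best constant in $\|V^{\rm c}u\|_{-1}\le\eta\|u\|_1$. Since $V^{\rm c}$ commutes with the weights, $\eta$ also bounds it as a map $X_x^+\to X_x^-$.

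\begin{lemma}
\label{lem:disorder}
We have $\eta=o(\kappa^2)$, always in case {\rm(D)} and with probability at least $1-e^{-1/\kappa}$ in case {\rm(R)}.
\end{lemma}

\begin{proof}
In case (D), $\eta\le W/(2\nu)\le Cc_0^2\kappa^2$. In case (R), divide the cells into blocks of length $\lceil1/h\rceil$, and order the sites of each block cell by cell. There are at most $7e^{1/\kappa}$ partial sums of $e_l^2\epsilon_l$ that start at the beginning of a block and end inside it. By Hoeffding's inequality, all are at most $CW(\kappa h)^{-1/2}$ in modulus, with the stated probability. By \eqref{eq:form} and the Cauchy--Schwarz inequality, the maxima and total variations of $|u|^2$ on the blocks add up to at most $C\|u\|_1^2$. Summation by parts in each block now gives
\[
\eta\le C\frac h\nu\,W(\kappa h)^{-1/2}\le CW\delta^{-3/4}\kappa^{-1/2}\le Cc_0^{5/2}\kappa^2 .\qedhere
\]
\end{proof}

The rest of the proof is deterministic, and assumes $\eta=o(\kappa^2)$.

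\subsection{An adiabatic bound}

The next lemma says that a slowly varying positive quadratic Hamiltonian amplifies no solution for an exponentially long time, whatever the nature of its spectrum. It is a variant of the exponential adiabatic theorems \cite{JP,Nenciu}, and is proved in Appendix~\ref{app}. What matters for us is that the largest frequency $N$ does not enter the exponent.

\begin{lemma}
\label{lem:adiabatic}
Let $0<b\le1$ and $N,Y\ge1$. Let $\cB(\tau)$ be holomorphic near the rectangle $0\le\re\tau\le T$, $|\im\tau|\le Y$, and self-adjoint for real $\tau$. Suppose that $\|\cB\|\le N$ and $\re\langle w,\cB w\rangle\ge b\|w\|^2$ there, where $\langle\cdot,\cdot\rangle$ is the Hermitian product. If $T\le c(b/N)^3e^{bY}$, then the propagator of $Jw'=\cB w$ between any two times in $[0,T]$ has norm at most $C(N/b)^{3/2}$.
\end{lemma}

\section{Analytical results}
\label{sec:results}

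\subsection{The ballistic spreading regime}
\label{sec:ballistic}

Until the last step of Lemma~\ref{lem:linear}, we replace $V$ by $V^{\rm c}$ in $G$ and $F$. A profile centered at $x$ is measured in $X_x^+$, and its residual in $X_x^-$.

\subsubsection{Solitons of the ordered lattice}

We first show that pinning by the lattice is exponentially weak. Let $Q_{x,\lambda}=\sqrt\lambda\,Q(\sqrt\lambda(y-x))$, with $|\im x|$ and $|\lambda-1|$ below a small constant. By \eqref{eq:form} and \eqref{eq:quad}, $(\K+\lambda)Q_{x,\lambda}-gQ_{x,\lambda}^3=O(h)$. Lemma~\ref{lem:inverse} and the implicit function theorem give locally unique holomorphic solutions of
\begin{align}
(\K+\lambda)\phi-g\phi^3&=\mu\,\partial_xQ_{x,\lambda}, & (\phi-Q_{x,\lambda},\partial_xQ_{x,\lambda})&=0,\label{eq:phi}\\
(\K+\lambda-g\phi^2)\chi&=2\partial_x\phi+\tilde\mu\phi, & (\chi,\phi)&=0.\label{eq:chi}
\end{align}
They are real for real parameters, with $\phi=Q_{x,\lambda}+O(h)$ and $\chi=(y-x)Q_{x,\lambda}+O(h)$.

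By uniqueness, the shift $x\mapsto x+h$ translates $\phi$ by one cell. Hence
\[
M_0=(\phi,\phi),\qquad F_0=\tfrac12(\phi,(\K+\lambda)\phi)-\tfrac14(g\phi^2,\phi^2)
\]
are bounded, holomorphic and $h$-periodic in $x$, on a strip of fixed width. Their $m$th Fourier coefficients are $O(e^{-c|m|/h})$. On a narrower strip, their oscillations and their $x$-derivatives are therefore $O(e^{-c/h})$. Now $\partial_xF_0=\mu(\partial_xQ_{x,\lambda},\partial_x\phi)$, and the last pairing is close to $\frac23$. Pairing \eqref{eq:chi} with $\phi$ gives $\mu(\chi,\partial_xQ_{x,\lambda})=\partial_xM_0+\tilde\mu M_0$. Thus $\mu,\tilde\mu=O(e^{-c/h})$.

For $a=(x,\theta,p,\lambda)$ we define
\[
U(a)=e^{\theta J}\binom{\phi}{p\chi},\qquad f^0(a)=(2p,\lambda-1,0,0).
\]
We work on the complex domains
\[
\cD_r=\{|\im x|,|\im\theta|<r\rho,\quad |p|,|\lambda-1|<r\kappa\},\qquad r\le5,
\]
where $\rho$ is a small constant. By \eqref{eq:phi} and \eqref{eq:chi},
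\begin{equation}
G(U)-J\,DU\,f^0=e^{\theta J}\binom{\mu\partial_xQ_{x,\lambda}+p^2(2\partial_x\chi-g\chi^2\phi)}{p\tilde\mu\phi-p^3g\chi^3}-V^{\rm c}U=O(\kappa^2).
\label{eq:res0}
\end{equation}

\subsubsection{Solitons dressed by the disorder}

We now remove the residual to exponential accuracy. The method, iteration with Cauchy estimates, comes from the theory of almost invariant slow manifolds \cite{GL,MacKay,KW}.

\begin{lemma}
\label{lem:manifold}
There are holomorphic maps $\hat U=U+z$ and $f=f^0+k$ on $\cD_3$, real for real $a$, such that $z,k=O(\kappa^2)$, $(U,z)=0$, and
\begin{equation}
G(\hat U)-J\,D\hat U\,f=O(e^{-c/\kappa}).
\label{eq:inv}
\end{equation}
Moreover, $e^{-\theta J}\hat U$ and $f$ do not depend on $\theta$.
\end{lemma}

\begin{proof}
For $a\in\cD_5$ and small $R\in X_x^-$, consider the system
\[
G(U+z)-J\,DU\,(f^0+k)=R,\qquad (J\partial_{a_i}U,z)=0\quad(i=1,\dots,4).
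\]
After rotation by $e^{-\theta J}$, its linearization at $(z,k)=0$ is within $O(\rho)+o(1)$ of the third map of Lemma~\ref{lem:inverse}. It therefore has a unique small solution $(z,k)=\Psi_a(R)$, which is holomorphic in $(a,R)$ and uniformly Lipschitz in $R$. By \eqref{eq:res0}, $\Psi_a(0)=O(\kappa^2)$. Define
\[
R_0=0,\qquad (z_m,k_m)=\Psi_a(R_m),\qquad R_{m+1}=J\,Dz_m\,(f^0+k_m).
\]
For $(z_m,k_m)$, the left side of \eqref{eq:inv} equals $R_m-R_{m+1}$.

We use the scaled coordinates $(x,\theta,p/\kappa,\lambda/\kappa)$. In them, $f^0+k$ is $O(\kappa)$ whenever $k=O(\kappa^2)$ in the original coordinates. Let $\Delta=C_*\kappa$ with $C_*\ge1$, and let $d_m$ be the supremum of the norm of $R_{m+1}-R_m$ on $\cD_{4-m\Delta}$. Cauchy's estimate gives $d_0\le C\kappa^3$.

Suppose that $d_j\le2^{-j}d_0$ for $j\le m$. Then the iterates up to index $m+1$ differ from $(z_0,k_0)$ by $O(\kappa^3)$. On $\cD_{4-(m+1)\Delta}$, the scaled derivatives of $z_m$ are thus $O(\kappa^2+\kappa^3/\Delta)=O(\kappa^2)$, and those of $z_{m+1}-z_m$ are $O(d_m/\Delta)$. The scaled size of $k_{m+1}-k_m$ is $O(d_m/\kappa)$. Since
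\[
R_{m+2}-R_{m+1}=J\,D(z_{m+1}-z_m)\,(f^0+k_{m+1})+J\,Dz_m\,(k_{m+1}-k_m),
\]
we get $d_{m+1}\le C(\kappa/\Delta+\kappa)d_m\le d_m/2$ if $C_*$ is a large constant. Stopping at $m=\lfloor1/\Delta\rfloor$ proves \eqref{eq:inv}.

Reality and the dependence on $\theta$ follow from uniqueness. The constraint for $\theta$ reads $(U,z)=0$, because $J\partial_\theta U=-U$.
\end{proof}

\subsubsection{Motion of the solitons}

Let $a^\pm(\tau)$ solve $a'=f(a)$ with $a^\pm(0)=(\pm1/\kappa,\,0,\,\pm\kappa,\,1)$.

\begin{lemma}
\label{lem:orbit}
For $0\le\tau\le T$ these orbits stay in $\cD_2$, and $dx^\pm/d\tau=\pm2\kappa(1+o(1))$. Solutions of $\tilde a'=Df(a^\pm)\tilde a$ satisfy $|\tilde a(\tau)|\le\Pi(1+|\tau-\tau_0|)|\tilde a(\tau_0)|$ for all $\tau,\tau_0\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\hat M=M\circ\hat U$, $\hat F=F\circ\hat U$ and $\mathcal I=(\hat M,\hat F)$. Since $M$ and $F$ are conserved, \eqref{eq:inv} shows that $D\mathcal I\,f$ is negligible on $\cD_3$. By Cauchy's estimate, so is its derivative on $\cD_2$. We claim that, on $\cD_3$,
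\begin{equation}
\hat M=\bar M(\lambda)+O(\kappa^2),\qquad
\hat F=\text{const}+p^2+o(\kappa^2)+O(|\lambda-1|^2).
\label{eq:integrals}
\end{equation}
Here $\bar M=2\sqrt\lambda+O(h)$ is the mean of $M_0$ over $x$, so $\bar M'=1+o(1)$.

The first formula is immediate. For the second, $G(U)=O(\kappa)$ gives $\hat F=F(U)+O(\kappa^3)$. Furthermore,
\[
F(U)=\big[F_0-\tfrac12(\lambda-1)M_0\big]+\tfrac12p^2\big(\chi,(\K+1-g\phi^2)\chi\big)+O(\kappa^4+\eta).
\]
The square bracket is the value at $\phi$ of the functional $F$ without disorder. At $\lambda=1$ the gradient of that functional is $O(e^{-c/h})$. The bracket is therefore constant up to $O(|\lambda-1|^2+e^{-c/h})$. By \eqref{eq:chi}, the pairing in the second term is $2(\chi,\partial_x\phi)+O(\kappa)=2+o(1)$. This proves \eqref{eq:integrals}.

While an orbit stays in $\cD_2$ and $\tau\le T$, the change of $\mathcal I$ is at most $T^{-19}$. Then \eqref{eq:integrals} gives first $\lambda=1+O(\kappa^2)$, and next $p^2=\kappa^2(1+o(1))$. So the orbit cannot leave $\cD_2$, and $x'=2p+O(\kappa^2)$ has the stated value.

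Along the orbit, Cauchy estimates for \eqref{eq:integrals} on discs of radius $\kappa$ give
\[
\partial_\lambda\hat M=1+o(1),\qquad \partial_p\hat M=O(\kappa),\qquad \partial_\lambda\hat F=O(\kappa),\qquad \partial_p\hat F=2p+o(\kappa).
\]
Hence the inverse of $\partial\mathcal I/\partial(p,\lambda)$ is bounded by $\Pi$. Write $\tilde a=\alpha_1f+\alpha_2\partial_\theta+\tilde a_\perp$, where $\tilde a_\perp$ has only $p$ and $\lambda$ components. This is possible because $|x'|\ge\kappa$. From $(D\mathcal I\,\tilde a)'=D(D\mathcal I\,f)\tilde a$ and $\partial_\theta\mathcal I=0$ we obtain
\[
|\tilde a_\perp(\tau)|\le\Pi\big(|\tilde a(\tau_0)|+T^{-19}\sup|\tilde a|\big).
\]
Both $f$ and $\partial_\theta$ solve the linearized equation, so $\alpha_1'f+\alpha_2'\partial_\theta+\tilde a_\perp'=Df\,\tilde a_\perp$. The $x$ and $\theta$ components of this identity give $|\alpha_1'|+|\alpha_2'|\le\Pi|\tilde a_\perp|$. We conclude by integrating and absorbing the supremum.
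\end{proof}

\subsubsection{Evolution of deviation vectors}

Our approximate solution is $\bar u(\tau)=\hat U(a^+(\tau))+\hat U(a^-(\tau))$. Its two terms are exponentially localized and at least $2/\kappa$ apart. Their centers stay in the cells $|n|\le e^{1/(2\kappa)}$, far from the support of $V-V^{\rm c}$. By \eqref{eq:inv}, the residual $\bar R=J\bar u'-G(\bar u)$ is therefore negligible in $\|\cdot\|$, for $V$ as well as for $V^{\rm c}$. For the same reasons, $\|y\bar R\|\le T^{-18}$.

\begin{lemma}
\label{lem:linear}
For the full potential $V$, solutions of $Jw'=DG(\bar u)w$ satisfy
\[
\|w(\tau)\|\le\Pi(1+\tau-\tau_0)^2\|w(\tau_0)\|,\qquad0\le\tau_0\le\tau\le T.
\]
\end{lemma}

\begin{proof}
We start with $V^{\rm c}$. For $\tilde a=(\tilde a^+,\tilde a^-)$ put $\cT\tilde a=D\hat U(a^+)\tilde a^++D\hat U(a^-)\tilde a^-$, and define
\[
\cB=DG(\bar u)+\Gamma\,(J\cT)(J\cT)^{\mathsf T},
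\]
where the transpose refers to the bilinear pairing.

\emph{Step 1: $\cB$ is positive.} Let $\tau$ be real. Choose Lipschitz functions of $y$ with $\zeta_+^2+\zeta_-^2=1$, slopes $O(\kappa)$, and $\zeta_\pm=1$ for $\pm y\ge1/(2\kappa)$. Then
\[
(w,\cB w)=\sum_\pm(\zeta_\pm w,\cB\zeta_\pm w)+o(1)\|w\|_1^2 .
\]
Cauchy's estimate gives $Dz=O(\kappa)$. So, after rotation by $e^{-\theta^\pm J}$, the profile $\hat U(a^\pm)$ and its four derivatives are within $o(1)$ of the translates of $(Q,0)$ and $t_1,\dots,t_4$. The lattice version of \eqref{eq:coercive} now gives $(w,\cB w)\ge c\|w\|_1^2$ for real $w$.

In scaled coordinates $f=O(\kappa)$. Hence the orbits extend holomorphically to $|\im\tau|\le c_2/\kappa$, and move by $O(c_2)$ under this extension. The form of $\cB$ changes by $O(c_2)\|w\|_1^2$, so its real part stays positive if $c_2$ is a small constant. We apply Lemma~\ref{lem:adiabatic} with $b=c$, $N=Ch^{-2}$ and $Y=c_2/\kappa$. It bounds the propagator of $Jw'=\cB w$ by $\Pi$.

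\emph{Step 2: the added term is controlled.} Let $Jw'=DG(\bar u)w$ and $\mathsf m=(J\cT)^{\mathsf T}w$. Let $\tilde a$ solve the linearized equations of Lemma~\ref{lem:orbit}. Differentiating \eqref{eq:inv} shows that $J(\cT\tilde a)'-DG(\bar u)\cT\tilde a$ is negligible relative to $|\tilde a|$. Since $DG$ is symmetric and $J$ is antisymmetric,
\[
|(\mathsf m\cdot\tilde a)'|=|(J\cT\tilde a,w)'|\le T^{-20}|\tilde a|\,\|w\| .
\]
We may prescribe $\tilde a$ freely at time $\tau$. Lemma~\ref{lem:orbit} therefore gives
\[
|\mathsf m(\tau)|\le\Pi(1+\tau-\tau_0)\Big(\|w(\tau_0)\|+T^{-19}\sup_{[\tau_0,\tau]}\|w\|\Big).
\]
Now $Jw'=\cB w-\Gamma J\cT\mathsf m$. Duhamel's formula and Step~1 give the claim for $V^{\rm c}$, after absorbing the supremum.

\emph{Step 3: the full potential.} Let $\zeta$ equal $1$ for $|n|\le\frac12e^{1/\kappa}$, vanish for $|n|\ge e^{1/\kappa}$, and be linear in between. The commutator $[\K,\zeta]$ is negligible. Up to forcing terms that are negligible relative to $\|w\|$, the part $\zeta w$ solves the equation with $V^{\rm c}$. To the same accuracy, $(1-\zeta)w$ solves $iw'=(\K+1-V)w$, which preserves the norm. One more use of Duhamel's formula completes the proof.
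\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $u=\bar u+w$, and take the open set $\|(1+|y|)w(0)\|<T^{-20}$. It contains the restriction of $\bar u(0)$ to $|n|\le2/(\kappa h)$, because the discarded tails are negligible.

As long as $\|w\|\le T^{-12}$, the function $w$ solves the equation of Lemma~\ref{lem:linear} with a forcing of norm at most $\|\bar R\|+\Pi\|w\|^2\le2T^{-20}$. Duhamel's formula then gives $\|w\|\le CT^{-16}$. Hence $\|w\|\le T^{-12}$ on all of $[0,T]$, which covers the stated range of $t$.

In complex notation,
\[
iw'=(\K+1-V-g|u|^2)w-g(|u|^2-|\bar u|^2)\bar u-\bar R .
\]
The first operator is self-adjoint, $\|[\K,y]\|\le\Pi$, and $\|y\bar u\|_\infty\le\Pi T$. Thus $\|yw\|'\le\Pi T\|w\|+\|y\bar R\|$, which gives $\|yw\|\le CT^{-9}$.

It follows that, in the variable $y$, the norm distribution consists of two humps at $x^\pm$, with weights $\frac12+o(1)$ and bounded second moments about these points. Its standard deviation is $(1+o(1))(x^+-x^-)/2$. By Lemma~\ref{lem:orbit}, this equals $(1+o(1))(1/\kappa+2\kappa\nu t)$. Dividing by $h$ gives the formula for $m_2$.

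Up to its phase, each hump is within $o(1)$ of $\operatorname{sech}(y-x^\pm)$ in both $\|\cdot\|$ and $\|\cdot\|_\infty$. Therefore $\max_n\beta s_n=\delta(1+o(1))$, and
\[
P^{-1}=(1+o(1))\,\frac h8\int\operatorname{sech}^4y\,dy=(1+o(1))\,\frac h6 .
\]
This proves (i).

The operators $DG(u)$ and $DG(\bar u)$ differ by at most $\Pi T^{-12}$. By Duhamel's formula, the bound of Lemma~\ref{lem:linear} then also holds along $u$. This proves (ii).

For the last claim we use the conservation argument of Ref.~\cite{KKFA}. Initially, and hence at all times, $M=4+o(1)$ and $F-M/2=-\frac23+o(1)$. In case (D) we have $\sup|V|=o(1)$. Since $\K\ge0$,
\[
2\le(g|u|^2,|u|^2)=\frac h{21}\sum_le_l^4|u_l|^4\le\frac{100M^2}{21\,hP}.
\]
Hence $P\le40/h$.
\end{proof}

\subsection{Location in the parameter space}
\label{sec:global}

Taking equality in (D) or (R) gives the following.

\begin{corollary}
\label{cor}
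\begin{enumerate}
\item[(a)] Fix $0<\alpha<\frac43$ and let $\delta=W^\alpha$. With probability tending to one as $W\to0$, the ballistic law of Theorem~\ref{thm:main} holds up to times and distances of at least
\[
\exp(cW^{-\Theta}),\qquad \Theta=\max\Big\{\frac{1-\alpha}2,\ \frac{4-3\alpha}{10}\Big\}.
\]
\item[(b)] Let $W$ be small and $\delta=c_0^2/\ln^2(1/W)$. For every disorder realization, the law holds up to times and distances of at least
\[
\exp\big[cW^{-1/2}/\ln(1/W)\big].
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Take $1/\kappa=c_0W^{-\Theta}$ in (a), and $1/\kappa=c_0^2W^{-1/2}/\ln(1/W)$ in (b). In both cases \eqref{eq:kappa} holds for small $W$.
\end{proof}

All these parameters lie in the strong chaos region \eqref{eq:strong}. The initial width $1/(\kappa h)$ is $O(W^{-2/3})$, well below the localization volume $70/W^2$. The final width exceeds every power of that volume. Case (D) also gives permanent self-trapping, in the sense of bounded $P$, already for $\delta$ of order $W\ln^2(1/W)$. This is far below the line $\delta=2\sqrt5$.

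Theorem~\ref{thm:main} and Corollary~\ref{cor} also hold for the DDNLS, with $\delta=2h^2$ and with speed $2\kappa h$ in place of $\kappa h/\sqrt5$. Indeed, the substitution $\psi_n=(-1)^n\sqrt{\delta/\beta}\,u_n^*e^{-i(2+h^2)t}$ gives \eqref{eq:scaled} with $\nu=h^2$, $e_l=1$ and $g=2$. With $y=hn$ and $(u,w)=h\sum_nu_n\cdot w_n$, Eq.~\eqref{eq:quad} is unchanged and \eqref{eq:form} holds without its last term. The rest of the proof is the same.

\subsection{The case of arbitrary disorder strength}
\label{sec:anyW}

Theorem~\ref{thm:main} requires weak disorder. A second mechanism, superfluid flow through a random potential \cite{PSLP}, gives a weaker form of ballistic transport for every $W$, whether or not the gaps are open.

\begin{theorem}
\label{thm:anyW}
For all $W,\gamma>0$ there are $v,c',L_0>0$ with the following property. For every disorder realization and every integer $L\ge L_0$, there is an excitation of the cells $|n|\le L$, with $\gamma\le\beta s_n\le10(W+\gamma)$, such that
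\[
\sqrt{m_2(t)}\ge\sqrt{m_2(0)}+vt,\qquad0\le t\le c'L .
\]
If $W\le1.42$ and $\gamma=\sqrt5-0.64-W$, we can arrange that $\delta=\beta s_n$ satisfies \eqref{eq:strong} in every excited cell.
\end{theorem}

The last statement covers the values $W=1.16$ and $W=1.42$ simulated in Ref.~\cite{Cheong}.

\begin{proof}
We rescale so that $\beta=1$. Constants may now depend on $W$ and $\gamma$.

\emph{Stationary flows.} Put $\omega=W/2-\sqrt5+\gamma$ and $\psi_l^\pm=r_le^{\pm i\vartheta_l-i\omega t}$. Let $\vartheta$ be equal on $A_n$ and $C_n$, and increase by $\arcsin(j/(r_lr_{l'}))$ across each backbone bond, from left to right. Then \eqref{eq:model} reduces to
\begin{equation}
(\epsilon_l-\omega)r_l+r_l^3=\sum_{l'\sim l}\sqrt{r_{l'}^2-j_{ll'}^2/r_l^2},
\label{eq:flow}
\end{equation}
where $j_{ll'}=j$ on the backbone and $j_{ll'}=0$ on the stubs.

At $r=\sqrt{\gamma/10}\,e$ the left side is at most $(\sqrt5-\gamma/2)r_l$. This is below the right side for a small fixed $j>0$. At $r=\sqrt{W+\gamma}\,e$ the left side is at least $\sqrt5\,r_l$, hence at least the right side. Between these two sequences, the map $r\mapsto r+c\,(\text{right side}-\text{left side})$ preserves order if $c$ is small. Monotone iteration gives a solution with $\gamma\le s_n\le10(W+\gamma)$.

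For the special value of $\gamma$ we have $\epsilon_l-\omega\ge0.64$. Substitution shows that $r=(1.38,1.26,0.94)$ on $(A,B,C)$ can then serve as the upper sequence. This gives $0.176<s_n<4.38<2\sqrt5$, while the left side of \eqref{eq:strong} is below $0.17$.

\emph{Finite speed of propagation.} Let $\psi$ and $\psi^\circ$ be two solutions with $|\psi_l^\circ|\le R$, and set
\[
d_l=\min(|\psi_l-\psi_l^\circ|,3R)+\max(|\psi_l|-2R,0).
\]
This lies between $|\psi_l-\psi_l^\circ|$ and $2|\psi_l-\psi_l^\circ|$. The first term varies only when $|\psi_l|\le4R$, where the nonlinearity is Lipschitz. The second varies only when $d_l\ge R$, and then at a rate of at most $\sum_{l'\sim l}|\psi_{l'}|\le3R+\sum_{l'\sim l}d_{l'}$. Hence $\dot d_l\le C(d_l+\sum_{l'\sim l}d_{l'})$ almost everywhere. Suppose that the initial conditions are bounded by $R$ and agree within $\ell$ cells of $l$. Gronwall's inequality with an exponential weight then gives $d_l(t)\le Ce^{Ct-\ell}$.

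\emph{Spreading.} Restrict the amplitudes $r_l$ to $|n|\le L$, and let $n_*=\lfloor\bar n(0)\rfloor$. Use the phases of $\psi^+$ for $n>n_*$ and those of $\psi^-$ for $n\le n_*$. The current $\mathcal J_n=2\im(\psi_{B_n}^*\psi_{A_{n+1}})$ equals $\pm2j$ for $\psi^\pm$. In general,
\[
|\mathcal J_n|\le s_n+s_{n+1},\qquad S\,\dot{\bar n}=\sum_n\mathcal J_n,\qquad S\,\dot m_2=\sum_n\big(2(n-\bar n)+1\big)\mathcal J_n .
\]
Fix a small $\varrho>0$, and let $t\le c\varrho L$ with $L$ large. Then $|\bar n-n_*|\le C\varrho L$. Consider the cells farther than $\varrho L$ from the three points $-L$, $n_*$, $L$. There the solution equals $\psi^+$, $\psi^-$ or $0$, up to an error exponentially small in the distance to those points. By norm conservation, the remaining cells carry a norm of at most $C\varrho L$. Therefore
\[
S\,\dot m_2\ge4j\sum_{|n|\le L}|n-n_*|-C\varrho L^2\ge2jL^2
\]
if $\varrho$ is small enough. Since $S\le CL$ and $m_2\le CL^2$, the derivative of $\sqrt{m_2}$ is bounded below by a constant $v>0$.
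\end{proof}

\section{Summary and conclusions}
\label{sec:summary}

We proved that the disordered nonlinear stub lattice has a ballistic regime, in addition to the three regimes found numerically in Ref.~\cite{Cheong}. It occurs at weak disorder, where the gaps are wide open and simulations have so far been out of reach. Its packets have $m_2\propto t^2$, constant $P$ and $\Lambda\lesssim\ln t/t$. The strong chaos laws assigned to the same parameters are $m_2\propto t^{0.5}$, $P\propto t^{0.25}$ and $\Lambda\propto t^{-0.3}$. An arbitrarily weak nonlinear shift thus carries almost all of the norm over exponentially many localization lengths, provided that it dominates $W^{4/3}$ by a power of $W$. The mechanism uses only the outer band edge, and works equally in the DDNLS. At any disorder strength, Theorem~\ref{thm:anyW} rules out every sub-ballistic bound on the growth of the width that is uniform over packets of the given densities.

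These results have limits. The time intervals are finite, so the behavior as $t\to\infty$ remains open. The initial conditions depend on the disorder realization, the open set in Theorem~\ref{thm:main} is exponentially thin, and we have not evaluated $c_0$ or $c_1$. The theorems therefore do not conflict with the subdiffusion observed for excitations with random signs. They show that a classification of spreading regimes must take into account the coherence of the packet, and not only $W$ and $\delta$.

\appendix
\section{Proof of the adiabatic bound}
\label{app}

We prove Lemma~\ref{lem:adiabatic}. On the complexified space, $\Sigma=-iJ$ is self-adjoint and $\Sigma^2=1$. Let $\pi_\pm$ be the projections onto its eigenspaces $\mathcal H_\pm$, and let
\[
q(w)=\langle w,\Sigma w\rangle=\|\pi_+w\|^2-\|\pi_-w\|^2 .
\]
The equation is $w'=\cA w$ with $\cA=-i\Sigma\cB$. The form $q$ is conserved in real time. In imaginary time it increases:
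\begin{equation}
\partial_s\,q(w(\tau+is))=2\re\langle w,\cB w\rangle\ge2b\|w\|^2\ge2b\,|q(w)| .
\label{eq:monotone}
\end{equation}

For real $\tau$, let $\cP(\tau)$ be the propagator from $\tau-iY$ to $\tau$. Let $w=\cP\zeta$ with $\zeta\in\mathcal H_+$. Then \eqref{eq:monotone} and $\|\cA\|\le N$ give
\begin{equation}
\|\zeta\|\le e^{-bY}\|w\|,\qquad
q(w)\ge2b\|w\|^2\int_0^{1/N}e^{-2Ns}ds\ge\frac b{2N}\|w\|^2 .
\label{eq:cone}
\end{equation}
By \eqref{eq:monotone}, the operator $\pi_+\cP$ is bounded below by $1$ on $\mathcal H_+$. The same holds for every initial part of the vertical segment, so it is invertible by continuity from the identity. Thus $\cP\mathcal H_+$ is the graph of an operator $Z(\tau):\mathcal H_+\to\mathcal H_-$. By \eqref{eq:cone}, $\|Z\|\le1-b/(4N)$.

The operator $E=\pi_--Z\pi_+$ vanishes on this graph and is the identity on $\mathcal H_-$. We claim that $\|E\cP\|\le1$. Given $\xi$, choose $\zeta\in\mathcal H_+$ such that $\cP(\zeta+\pi_-\xi)\in\mathcal H_-$. This vector equals $E\cP\xi$. By \eqref{eq:monotone},
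\[
\|E\cP\xi\|^2=-q\big(\cP(\zeta+\pi_-\xi)\big)\le-q(\zeta+\pi_-\xi)\le\|\xi\|^2 .
\]

By holomorphy, $\cP'=\cA(\tau)\cP-\cP\cA(\tau-iY)$. Differentiating $E\cP\pi_+=0$ gives
\[
(E'+E\cA(\tau))\,\cP\pi_+=E\cP\,\cA(\tau-iY)\,\pi_+ .
\]
Together with \eqref{eq:cone}, this shows that $\|(E'+E\cA)w\|\le Ne^{-bY}\|w\|$ for every $w$ on the graph.

Now let $w=w_++Zw_+$, where $w_+\in\mathcal H_+$ solves $w_+'=\pi_+\cA w$. The defect $w'-\cA w$ lies in $\mathcal H_-$. Since $Ew=0$, it equals $E(w'-\cA w)=-(E'+E\cA)w$. Hence
\[
\|w'-\cA w\|\le Ne^{-bY}\|w\|,\qquad |q(w)'|\le\frac{4N^2}b\,e^{-bY}q(w).
\]
By the assumption on $T$ and by \eqref{eq:cone}, $\|w(\tau)\|\le C(N/b)^{1/2}\|w(\tau_0)\|$ on $[0,T]$.

Propagating $\mathcal H_-$ from $\tau+iY$ gives a graph over $\mathcal H_-$ with the same properties. By the bound on $\|Z\|$ and a Neumann series, every unit vector is a sum of vectors from the two graphs, each of norm $O(N/b)$. So every unit vector, at any initial time, starts an approximate solution of size $C(N/b)^{3/2}$ with defect at most $C(N/b)^{5/2}e^{-bY}$. Let $\mathcal N$ be the supremum of the norm of the exact propagator over pairs of times in $[0,T]$. Duhamel's formula gives
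\[
\mathcal N\le C(N/b)^{3/2}+CT(N/b)^{5/2}e^{-bY}\mathcal N .
\]
The last term is at most $\mathcal N/2$, which proves the lemma. \qed

\end{document}
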